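\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nks}{\ensuremath{\mathbb S^3\times\mathbb S^3}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathbb E(\kappa,b)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}

\title[Lagrangian submanifolds with intrinsic symmetries]{Lagrangian submanifolds with intrinsic symmetries in the nearly K\"ahler \nks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nearly K\"ahler manifold, Lagrangian submanifold, Killing field, homogeneous 3-manifold, Berger sphere}
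\subjclass[2020]{53C42, 53D12}

\begin{document}

\begin{abstract}
We classify the Lagrangian submanifolds of the nearly K\"ahler \nks\ whose induced metric has at least four independent local Killing fields. There are exactly eight. This extends the classification for constant sectional curvature, which is the case of six Killing fields. For compact submanifolds an isometry group of dimension three suffices, and this number is optimal. The symmetries are not assumed to come from the ambient space.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of an almost Hermitian manifold is Lagrangian when the almost complex structure carries its tangent spaces onto its normal spaces. In a strict nearly K\"ahler $6$-manifold such submanifolds are minimal and orientable \cite{Ejiri,SS}, and it is natural to ask which Riemannian metrics they can carry. In the nearly K\"ahler $\mathbb S^6$, Ejiri \cite{Ejiri} determined the constant curvatures that occur, and Vrancken \cite{V} studied Lagrangian submanifolds with a unit Killing field. Curvature conditions in $\mathbb{CP}^3$ are considered in \cite{LV}.

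The first examples in the homogeneous nearly K\"ahler \nks\ appeared in \cite{SS,MS}, and the totally geodesic ones were classified in \cite{ZDHVW}. Dioos, Vrancken and Wang \cite{DVW} introduced three angle functions, found a flat torus, and classified the Lagrangian submanifolds of constant sectional curvature. Later characterizations use extrinsic hypotheses, such as isotropy \cite{HZ} or $H$-umbilicity \cite{AMV}. The closest to our work is that of Bekta\c s, Moruz, Van der Veken and Vrancken \cite{BMVV1}. They treated constant angle functions, and thereby classified the orbits of groups of \emph{ambient} isometries.

In this paper we assume only that the \emph{induced metric} has symmetries. Section 2 recalls the structure equations. In Section 3 we prove that, under a global hypothesis, Killing fields preserve the angle functions. Section 4 contains examples, and Section 5 the classification. All submanifolds are connected and may be immersed. Our main result is the following.

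\begin{theorem}\label{main}
Let $M$ be a Lagrangian submanifold of the nearly K\"ahler \nks. Suppose that the induced metric admits four linearly independent Killing fields on some connected open subset. Then $M$ is locally congruent to one of the following immersions, where $u\in\mathbb S^3$:
\begin{itemize}
\item[(1)--(3)] the round spheres $(u,1)$, $(1,u)$, $(u,u)$;
\item[(4)--(6)] the Berger spheres $(u,u\mathbf i)$, $(u^{-1},u\mathbf iu^{-1})$, $(u\mathbf iu^{-1},u^{-1})$;
\item[(7)] the round sphere $(u\mathbf iu^{-1},u\mathbf ju^{-1})$;
\item[(8)] the flat torus of \cite[Example 4.8]{DVW}.
\end{itemize}
Conversely, each of these satisfies the hypothesis.
\end{theorem}

Theorem 1.1 of \cite{DVW} is the case of six Killing fields, in which (1)--(3), (7) and (8) occur. We use that theorem in the proof. The new cases are the spaces $\E$ with $4$-dimensional isometry group. It follows that the Berger metric of (4)--(6) is the only non-round Berger metric which can be realized, even locally. No open subset of $\mathbb S^2\times\mathbb R$, $\mathbb H^2\times\mathbb R$, $\mathrm{Nil}_3$ or $\widetilde{\mathrm{SL}}_2(\mathbb R)$, with any of these metrics, can be realized.

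For compact submanifolds we obtain the optimal bound.

\begin{theorem}\label{compact}
Let $M$ be a compact Lagrangian submanifold of the nearly K\"ahler \nks.
\begin{itemize}
\item[(a)] Every Killing field of $M$ preserves the angle functions.
\item[(b)] If the isometry group of $M$ has dimension at least $3$, then $M$ is locally congruent to one of \textup{(1)--(8)}.
\item[(c)] In \textup{(b)}, the number $3$ cannot be replaced by $2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
A complete Lagrangian submanifold whose induced metric is locally homogeneous, with nonnegative scalar curvature, is locally congruent to one of \textup{(1)--(8)}.
\end{corollary}

\begin{remark}
We do not know whether three \emph{local} Killing fields suffice in Theorem \ref{main}. Among the eight Thurston geometries, this leaves only $\mathrm{Sol}_3$ undecided.
\end{remark}

\section{The nearly K\"ahler \nks\ and the structure equations}

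We regard $\mathbb S^3$ as the group of unit quaternions. The almost complex structure $J$, the almost product structure $P$ and $G=\tilde\nabla J$ are those of \cite{DVW}. Our metric is one third of the one used there:
\[
g=\tfrac29\bigl(|p^{-1}dp|^2+|q^{-1}dq|^2+|p^{-1}dp-q^{-1}dq|^2\bigr).
\]
Throughout, $(ijk)$ is a cyclic permutation of $(123)$, the index $\lambda\in\{0,1,2\}$ is taken modulo $3$, and $\zeta=e^{2\pi\I/3}$.

We use the description of \nks\ as a $3$-symmetric space \cite{But}, with projection $(u_0,u_1,u_2)\mapsto(p,q)=(u_1u_0^{-1},u_2u_0^{-1})$ from $(\mathbb S^3)^3$. Put $R_\lambda=\Ad(u_\lambda)$ and write
\begin{equation}\label{mu}
\mu_\lambda=2u_\lambda^{-1}du_\lambda=a+\zeta^\lambda\phi+\bar\zeta^\lambda\bar\phi,
\end{equation}
where $a$ takes values in $\im\mathbb H=\mathbb R^3$ and $\phi$ in $\mathbb C^3$. Under $\phi$, the metric becomes the standard one, $J$ becomes multiplication by $\I$, $P$ becomes conjugation, and $JG(X,Y)$ becomes $\bar X\times\bar Y$. The canonical connection $\tilde\nabla-\frac12JG$ becomes $d+a\times$.

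Let $M$ be Lagrangian. Being minimal, it is real analytic. We recall some facts from \cite[Sections 2 and 3]{DVW}. The formula $X\times Y=JG(X,Y)$ defines a cross product, and hence an orientation, on $M$. The cubic form $C(X,Y,Z)=g(h(X,Y),JZ)$ is symmetric and trace-free. On an open dense set there are local oriented orthonormal frames $E_1,E_2,E_3$ and \emph{angle functions} $\theta_j$ with
\[
PE_j=\cos2\theta_j\,E_j+\sin2\theta_j\,JE_j,\qquad\theta_1+\theta_2+\theta_3=0.
\]
If two angles agree modulo $\pi$ on an open set, then $M$ is totally geodesic and all angles are constant. We call a connected open set \emph{regular} if it carries such a frame and the angles are distinct modulo $\pi$ at each of its points.

Set $S_j=e^{2\I\theta_j}$ and $\tau=S_1+S_2+S_3$. The function $\tau$ is analytic on all of $M$. It determines the angles, since the $S_j$ are the roots of $x^3-\tau x^2+\bar\tau x-1$. We need the following result.

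\begin{theorem}[{\cite[Corollary 1]{BMVV1}}, based on \cite{DVW,ZDHVW}]\label{const}
If the angle functions are constant, then $M$ is locally congruent to one of \textup{(1)--(8)}.
\end{theorem}

These eight immersions do have constant angles. By analyticity, it will be enough to prove that $\tau$ is constant on some open set.

Let $e^j$ be the dual coframe, and put
\begin{gather*}
c_i=\cos(\theta_j-\theta_k),\qquad s_i=\sin(\theta_j-\theta_k),\qquad\omega_i=g(\nabla E_j,E_k),\\
C_{jl}=C(E_j,E_l,\cdot),\qquad m=C_{123}.
\end{gather*}
Locally we lift the immersion to $(\mathbb S^3)^3$ so that $\phi^j=e^{-\I\theta_j}e^j$. Comparing the two descriptions of the canonical connection gives
\begin{equation}\label{str}
C_{jj}=-d\theta_j,\qquad C_{jk}=-s_ia^i,\qquad\omega_i=\tfrac12e^i+c_ia^i,
\end{equation}
in agreement with \cite[Lemma 3.4]{DVW}.

Let $H(X,Y)=\sum_{j,l}C_{jl}(X)C_{jl}(Y)$, and let $N$ be the diagonal tensor with entries $N_j=\re(\bar\tau S_j)$. The equations of Gauss and Codazzi \cite[Section 3]{DVW} give
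\begin{gather}
\Ric=\tfrac32g+N-H,\label{gauss}\\
(\nabla_{E_l}C)_{jlj}-(\nabla_{E_j}C)_{llj}+C(E_l\times E_j,E_l,E_j)=\sin2(\theta_l-\theta_j).\label{codazzi}
\end{gather}
Since $C$ is trace-free, we have
\begin{equation}\label{H}
\begin{aligned}
H_{ii}&=2m^2+\textstyle\sum_lC_{lli}^2+2C_{iij}^2+2C_{iik}^2,\\
H_{jk}&=-2mC_{iii}+\textstyle\sum_lC_{llj}C_{llk}+2C_{jjk}C_{kkj}.
\end{aligned}
\end{equation}
Finally, $\tau=S_i+2c_ie^{-\I\theta_i}$. This implies
\begin{equation}\label{trig}
N_i=\tfrac12(|\tau|^2+1)-2c_i^2,\qquad4c_i\re(\bar\tau e^{-\I\theta_i})=|\tau|^2-1+4c_i^2.
\end{equation}
On a regular set, $c_i^2=c_j^2$ holds only where $3\theta_k\in\pi\mathbb Z$, and at such points $\tau^3$ is real.

\section{Killing fields and the angle functions}

\begin{lemma}\label{ric}
Let $\eta$ be a Killing field on a regular set with $\eta(\tau)=0$. Then $\eta(\Ric_{jj})=0$ for $j=1,2,3$. Moreover, $\Delta\tau-4\sum_jS_j\Ric_{jj}$ is a function of the angles alone.
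\end{lemma}

\begin{proof}
By \eqref{str},
\[
\nabla_XE_j=\tfrac12X\times E_j-\sum_{l\ne j}\cot(\theta_j-\theta_l)C_{jl}(X)E_l.
\]
Taking the divergence of $d\theta_j=-C_{jj}$ and summing \eqref{codazzi} over $l$, we find
\[
\Delta\theta_j=\sum_{l\neq j}\bigl(\sin2(\theta_j-\theta_l)+2\cot(\theta_j-\theta_l)|C_{jl}|^2\bigr).
\]
As $(S_j-S_l)\cot(\theta_j-\theta_l)=\I(S_j+S_l)$, it follows that
\[
\Delta\tau=2\I\sum_{j,l}S_j\sin2(\theta_j-\theta_l)-4\sum_jS_jH_{jj}.
\]
With \eqref{gauss}, this proves the second assertion. Consequently $\eta$ preserves $\sum S_j\Ric_{jj}$. It also preserves the scalar curvature $\sum\Ric_{jj}$. Three distinct points of a circle are affinely independent, so $\eta$ preserves each $\Ric_{jj}$.
\end{proof}

For $n\in\mathbb R^3$, let $K_{\lambda,n}$ be the Killing field of \nks\ induced by $u_\lambda\mapsto e^{3sn/2}u_\lambda$. Define three $\mathbb R^3$-valued $1$-forms $\alpha_\lambda$ and three maps $p_\lambda\colon M\to\mathbb S^3$ by
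\[
\langle\alpha_\lambda(X),n\rangle=g(K_{\lambda,n},JX),\qquad p_\lambda=u_{\lambda+1}u_{\lambda+2}^{-1}.
\]
Thus $(p_0,p_1,p_2)=(pq^{-1},q,p^{-1})$. Equation \eqref{curl} below is the known equation for infinitesimal Lagrangian deformations \cite{SS,K,LS}.

\begin{lemma}
The following identities hold, where $\alpha_\lambda^*$ is the adjoint of $\alpha_\lambda\colon TM\to\mathbb R^3$:
\begin{gather}
d\alpha_\lambda=-3*\alpha_\lambda,\label{curl}\\
|\alpha_\lambda|^2=\tfrac12\bigl(3-\re(\zeta^\lambda\tau)\bigr),\qquad\textstyle\sum_\lambda|\alpha_\lambda|^2=\tfrac92,\label{norm}\\
\Delta p_\lambda=-3|\alpha_\lambda|^2p_\lambda,\label{harm}\\
2\alpha_{\lambda+1}^*\Ad(p_\lambda)\alpha_{\lambda+2}=\alpha_\lambda^*\alpha_\lambda-\alpha_{\lambda+1}^*\alpha_{\lambda+1}-\alpha_{\lambda+2}^*\alpha_{\lambda+2}.\label{rat}
\end{gather}
\end{lemma}

\begin{proof}
The field $K=K_{\lambda,n}$ preserves $\Omega=g(J\cdot,\cdot)$. Hence, for tangent vectors $X$ and $Y$,
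\[
-d(\iota_K\Omega)(X,Y)=d\Omega(K,X,Y)=3g(G(X,Y),K)=-3g(K,J(X\times Y)),
\]
which is \eqref{curl}.

Since $\phi(K)=\bar\zeta^\lambda R_\lambda^{-1}n$, we have $\alpha_\lambda=R_\lambda\sigma_\lambda$, where $\sigma_\lambda$ is diagonal:
\begin{equation}\label{sigma}
\sigma_\lambda^j=\sin(\theta_j-2\pi\lambda/3)\,e^j.
\end{equation}
This gives \eqref{norm}. It also gives \eqref{rat}, because $\sigma_0+\sigma_1+\sigma_2=0$ and $\Ad(p_\lambda)=R_{\lambda+1}R_{\lambda+2}^{-1}$.

By \eqref{mu}, $\mu_{\lambda+1}-\mu_{\lambda+2}=2\sqrt3\,\sigma_\lambda$. Therefore $p_\lambda^{-1}dp_\lambda=\sqrt3\,R_{\lambda+2}\sigma_\lambda$. The form $R_\lambda\sigma_\lambda$ is coclosed by \eqref{curl}. So is $R_{\lambda+2}\sigma_\lambda$, because
\[
\sum_j(\mu_{\lambda+2}-\mu_\lambda)(E_j)\times\sigma_\lambda(E_j)=2\sqrt3\sum_j\sigma_{\lambda+1}(E_j)\times\sigma_\lambda(E_j)=0.
\]
Thus $p_\lambda$ is a harmonic map with $|dp_\lambda|^2=3|\alpha_\lambda|^2$, which is \eqref{harm}.
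\end{proof}

The idea of the next lemma is as follows. By \eqref{curl}, $\alpha_\lambda$ contains only a bounded range of frequencies along a Killing field. By \eqref{rat}, $p_\lambda$ is algebraic in these forms. Comparing highest frequencies in \eqref{harm} then forces $|\alpha_\lambda|^2$ to be invariant.

\begin{lemma}[Key lemma]\label{key}
Let $Q$ be an oriented analytic Riemannian $3$-manifold which is compact or homogeneous. Let a connected open set $U\subset Q$ be isometrically immersed as a Lagrangian submanifold. Assume that the forms $\alpha_\lambda$ extend to bounded solutions of \eqref{curl} on $Q$. Then $\eta(\tau)=0$ on $U$ for every bounded Killing field $\eta$ of $Q$.
\end{lemma}

\begin{proof}
By analyticity we may shrink $U$. So we assume that $U$ is regular and that $\eta$ has no zeros in $U$.

\emph{Step 1: bounded frequencies.} Let $\mathcal B$ be the complex Banach space of bounded $1$-forms on $Q$ which solve \eqref{curl}. They are eigenforms of the Hodge Laplacian. Interior elliptic estimates give $\|\nabla\beta\|_\infty\le c\|\beta\|_\infty$ on $\mathcal B$. They also show that $\nabla\eta$ is bounded. Hence the Lie derivative $L$ along $\eta$ is a bounded operator on $\mathcal B$. By Taylor's formula, the flow $\Phi_s$ of $\eta$ acts on $\mathcal B$ as $e^{sL}$. This action is isometric for real $s$, so
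\[
\|e^{sL}\|\le e^{\|L\|\,|\im s|}\qquad(s\in\mathbb C).
\]

Take a small analytic disc $\gamma\colon D\to U$ transverse to $\eta$, and pull everything back by $(x,s)\mapsto\Phi_s(\gamma(x))$. The metric coefficients do not depend on $s$. By analytic elliptic regularity, after shrinking $D$, the coefficients at $s=0$ of every $\beta\in\mathcal B$ extend holomorphically to a fixed complex polydisc $D'$. There they are bounded by a constant times $\|\beta\|_\infty$.

Let $\mathcal R$ be the ring of holomorphic functions $F$ on $D'\times\mathbb C$ such that
\[
|F(x,s)|\le c(x)e^{\Lambda|\im s|}
\]
for some constant $\Lambda$ and some locally bounded function $c$. It is an integral domain, closed under partial derivatives. It contains the coefficients of the $\alpha_\lambda$ and, for small $D'$, those of the metric, its inverse and $\Delta$.

\emph{Step 2: a degree.} For $F\in\mathcal R$, the Fourier transform $\hat F(x,\cdot)$ in $s$ is a distribution supported in $[-\Lambda,\Lambda]$ \cite[Theorem 7.3.1]{Ho}. Put
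\[
\deg F=\sup_x\max\operatorname{supp}\hat F(x,\cdot),\qquad\deg0=-\infty.
\]
For each test function $\chi$, the pairing $\langle\hat F(x,\cdot),\chi\rangle$ is holomorphic in $x$. The supremum is therefore attained for all $x$ outside a countable union of proper analytic subsets.

Titchmarsh's theorem \cite[Theorem 4.3.3]{Ho} says that convex hulls of supports add under convolution of compactly supported distributions. So $\deg(FF')=\deg F+\deg F'$. Clearly
\[
\deg(F+F')\le\max(\deg F,\deg F'),\qquad\deg\partial F\le\deg F
\]
for every partial derivative $\partial$. The degree extends to the field of fractions $\mathcal K$ of $\mathcal R$, with the same three properties.

\emph{Step 3: comparison of degrees.} Suppose that neither $\det\alpha_{\lambda+1}$ nor $\det\alpha_{\lambda+2}$ vanishes identically. By \eqref{rat}, the entries of $\Ad(p_\lambda)$ belong to $\mathcal K$. The squares of the four components of $p_\lambda$ are affine functions of these entries. Let $F\in\mathcal K$ be one of these squares, not identically zero. From \eqref{harm} we get
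\[
12|\alpha_\lambda|^2F^2=|\nabla F|^2-2F\Delta F.
\]
The right-hand side has degree at most $2\deg F$, so $\deg|\alpha_\lambda|^2\le0$. For real $x$, the function $s\mapsto|\alpha_\lambda|^2(x,s)$ is real on $\mathbb R$. Its Fourier transform thus has symmetric support, which must lie in $\{0\}$. The function is a bounded polynomial, so $\eta(|\alpha_\lambda|^2)=0$.

By \eqref{sigma}, $\det\alpha_\lambda\equiv0$ means that one angle is identically $2\pi\lambda/3$ modulo $\pi$. There are three possibilities.
\begin{itemize}
\item If this happens for no $\lambda$, then all $|\alpha_\lambda|^2$ are invariant, and $\eta(\tau)=0$ by \eqref{norm}.
\item If it happens for exactly one $\lambda$, say with the angle $\theta_3$, then $|\alpha_\lambda|^2=2\sin^2(\theta_1-2\pi\lambda/3)$ is invariant. Hence all angles are invariant.
\item If it happens for two values of $\lambda$, then all angles are constant.\qedhere
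\end{itemize}
\end{proof}

\section{Examples with two Killing fields}

The submanifolds below have their first component in a totally geodesic $2$-sphere. Locally they belong to a class described in \cite{BMVV2}. We need a global form of them, together with their metric.

\begin{example}\label{ex}
Let $\mathbb S^2$ be the sphere of imaginary unit quaternions, and let $f\colon\mathbb S^2\to\mathbb S^2$ be antiholomorphic. Consider the compact embedded circle bundle
\[
M_f=\{(p,q)\in\mathbb S^2\times\mathbb S^3: qpq^{-1}=f(p)\}.
\]
Put $\gamma=p^{-1}dp=-p\times dp$ and $\beta=q^{-1}dq$. The endomorphism $F=\Ad(q)^{-1}df$ of $T_p\mathbb S^2$ is anticonformal or zero, hence symmetric. Differentiating the defining equation gives $2\beta\times p=(F-1)dp$. So
\[
\langle\gamma(X),\beta(Y)\rangle=-\tfrac12\langle dp(X),(F-1)dp(Y)\rangle.
\]
This is symmetric in $X$ and $Y$, which is the Lagrangian condition. Using also $2(\beta-\gamma)\times p=(F+1)dp$, we find the induced metric
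\[
g=\tfrac19\bigl(4\langle\beta,p\rangle^2+3|dp|^2+|F\,dp|^2\bigr).
\]
The circle action $(p,q)\mapsto(p,qe^{sp})$ preserves $p$, $\langle\beta,p\rangle$ and $|F\,dp|=|d(f\circ p)|$. It is therefore isometric.

Now take $f(z)=-t/\bar z$ in a stereographic coordinate with poles $\pm\mathbf i$, where $t>0$. For $t=1$ we recover (7). For every $t$, simultaneous conjugation of $p$ and $q$ by $e^{s\mathbf i}$ is a second isometric circle action. If $\ell$ is the dilation factor of $f$, then
\[
3|\alpha_2|^2=\operatorname{tr}_g|dp|^2=\frac{18}{3+\ell^2}.
\]
For $t\ne1$ this is not constant. So $M_f$ has two independent Killing fields and non-constant angles.
\end{example}

\section{Lagrangian submanifolds with many Killing fields}

By the classical work of Bianchi and Cartan \cite{Car}, a Riemannian $3$-manifold with four independent Killing fields has an open subset isometric to part of a space form or of a space $\E$ with $\kappa\ne4b^2$. We recall the properties of $\E$; see \cite{Dan}. It is simply connected and homogeneous. It fibres over the simply connected surface of curvature $\kappa$, and the fibres are the orbits of a unit Killing field $\xi$ with
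\begin{equation}\label{E}
\nabla_X\xi=b\,X\times\xi,\qquad\Ric=(\kappa-2b^2)g+(4b^2-\kappa)\,\xi\otimes\xi.
\end{equation}
Every Killing field of the base lifts to a Killing field commuting with $\xi$. For $\kappa>0$, the space is a Berger sphere or $\mathbb S^2\times\mathbb R$.

To apply the key lemma to a local immersion, we first extend the forms $\alpha_\lambda$. The following is an analogue of Wallach's extension theorem for minimal immersions into spheres \cite{W}. The use of raising and lowering operators is in the spirit of Bryant \cite{Br}.

\begin{lemma}\label{ext}
Let $\alpha$ be a vector-valued solution of $d\alpha=-3*\alpha$, of constant norm, on a small ball in $\E$. Then $\alpha$ extends to a solution of constant norm on all of $\E$.
\end{lemma}

\begin{proof}
We work on the circle bundle of oriented orthonormal frames whose third vector is $\xi$. Its tautological forms $\vartheta^j$ and the connection form $\varpi$ of the base satisfy
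\[
d\vartheta^1=\varpi\wedge\vartheta^2,\quad d\vartheta^2=-\varpi\wedge\vartheta^1,\quad d\vartheta^3=-2b\,\vartheta^1\wedge\vartheta^2,\quad d\varpi=-\kappa\,\vartheta^1\wedge\vartheta^2.
\]
For the dual fields $X_1,X_2,X_3,V$, the nonzero brackets are
\[
[X_1,X_2]=\kappa V+2bX_3,\qquad[V,X_1]=X_2,\qquad[V,X_2]=-X_1.
\]
Put $Z=X_1+\I X_2$ and $Y=X_3+2bV$. The operator
\[
\mathcal C=X_1^2+X_2^2+Y^2+(\kappa-4b^2)V^2
\]
commutes with all four fields. On $V$-invariant functions, $\Delta=X_1^2+X_2^2+Y^2$.

Write $\alpha=\sum f_j\vartheta^j$, and put $u=f_3$ and $w=f_1+\I f_2$. Then $Vu=0$ and $Vw=-\I w$. The equations $d\alpha=-3*\alpha$ and $d*\alpha=0$ read
\[
Zu=(X_3-3\I)w,\qquad\bar Zw=\bigl(-X_3+\I(2b-3)\bigr)u.
\]
Apply $\bar Z$ to the first equation and $Z$ to the second. Using
\[
\bar ZZ=X_1^2+X_2^2+\I[X_1,X_2],\qquad Z\bar Z=X_1^2+X_2^2-\I[X_1,X_2],
\]
we obtain $\mathcal Cu=(6b-9)u$ and $\mathcal Cw=(6b-9)w$.

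Let $F$ be obtained from $u$ or $w$ by applying a word of length less than $n$ in $Z/\sqrt2$, $\bar Z/\sqrt2$ and $Y$. Then $\mathcal CF=(6b-9)F$, and $VF=\I\nu F$ for an integer $\nu$ with $|\nu|\le n$. Therefore
\[
\Delta|F|^2=|ZF|^2+|\bar ZF|^2+2|YF|^2+2\bigl(6b-9+(\kappa-4b^2)\nu^2\bigr)|F|^2.
\]
Choose $c\ge2|6b-9|+2|\kappa-4b^2|$. By induction on $n$, the function
\[
(\Delta+cn^2)\cdots(\Delta+4c)(\Delta+c)\bigl(|u|^2+|w|^2\bigr)
\]
is a combination, with nonnegative constant coefficients, of the functions $|F|^2$ for words of length at most $n$. Each word of length $n$ has coefficient $2^n$. Since $|u|^2+|w|^2=|\alpha|^2$ is constant, we get the pointwise bound
\[
2^n\sum_{\text{length }n}|F|^2\le c^n(n!)^2|\alpha|^2.
\]

Thus, at every point, the Taylor series of the analytic functions $u$ and $w$ along $\exp(t_1X_1+t_2X_2+t_3Y)$ converge for $|t|<t_0$, where $t_0$ depends only on $\kappa$ and $b$. By homogeneity, each germ of $\alpha$ extends to a ball of fixed radius. The extension is again a solution of constant norm. So $\alpha$ continues along every path, and the monodromy theorem completes the proof.
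\end{proof}

In the next three statements we make the following assumption.
\begin{itemize}
\item[$(*)$] $U\subset\E$, with $\kappa\neq4b^2$, is a regular set of a Lagrangian isometric immersion. On $U$ we have $\xi(\tau)=0$, and $d\tau$ has no zeros.
\end{itemize}
We write $\xi_j=g(\xi,E_j)$.

\begin{lemma}\label{null}
Under $(*)$, the tensor $C(\xi,\cdot,\cdot)$ does not vanish on any open set.
\end{lemma}

\begin{proof}
Suppose that it does. Then $C$ is a trace-free cubic form on the plane $\xi^\perp$, so $H$ is a multiple of $g-\xi\otimes\xi$. By \eqref{gauss} and \eqref{E}, $N$ is a combination of $g$ and $\xi\otimes\xi$. By \eqref{trig} and the remark following it, $N$ is a multiple of $g$ for only finitely many values of $\tau$. So on a smaller open set $\xi$ is a simple eigenvector of $N$, say $\xi=\pm E_3$.

We have $(\nabla_XC)(\xi,\cdot,\cdot)=-C(\nabla_X\xi,\cdot,\cdot)$ and $\nabla_\xi\xi=0$. Hence the left-hand side of \eqref{codazzi} vanishes for $j=3$. Thus $\sin2(\theta_l-\theta_3)=0$ for $l=1,2$, and the angles are constant. This is a contradiction.
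\end{proof}

\begin{lemma}\label{extr}
Assume $(*)$, and let $\eta$ be a Killing field with $[\eta,\xi]=0$ and $\eta(\tau)=0$. Then $[\eta,E_j]=0$ for all $j$. Moreover, each $|\mu_\lambda(\eta)|$ is constant, and $\eta$ is the restriction of a Killing field of \nks.
\end{lemma}

\begin{proof}
By Lemma \ref{ric} and \eqref{E}, $\eta$ preserves the functions $\xi_j$. By \eqref{gauss} it preserves all the functions $H_{jl}$. Fix $x\in U$, and pull the frame at $\Phi_s(x)$ back to $x$ by the flow of $\eta$. The result is the frame at $x$ rotated about $\xi$ through some angle $\psi(s)$.

Suppose that $\psi'(0)\neq0$, and use $\psi$ as parameter along the orbit. Let $n\ne0$ be a complex null vector at $x$, orthogonal to $\xi$, and put $n_l=g(n,E_l)$. Since $\xi(\theta_j)=0$, we can write $-d\theta_j=\re(z_j\,g(n,\cdot))$ at $x$. Here $\sum z_j=0$, and the $z_j$ are not all zero. After possibly replacing $n$ by $\bar n$, equation \eqref{str} gives
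\[
C_{jjl}=\re(z_jn_le^{\I\psi})
\]
along the orbit.

By \eqref{H}, the functions $m^2$ and $mC_{lll}$ are quadratic forms in $(\cos\psi,\sin\psi)$. At least two of the $z_l$ and two of the $n_l$ are nonzero, so some $C_{lll}$ is a nonzero linear form. It divides the quadratic form $mC_{lll}$, because it divides its square $m^2C_{lll}^2$. Hence $m=\re(m_0e^{\I\psi})$ for some $m_0\in\mathbb C$.

The coefficients of $e^{2\I\psi}$ in \eqref{H} must vanish. With $\sum z_l=\sum n_l^2=0$, this says
\[
m_0^2=z_jz_kn_i^2,\qquad z_i(m_0n_i-z_in_jn_k)=0.
\]
If $z_1z_2z_3\ne0$, these equations give $z_i=cn_i^2$ and $m_0=cn_1n_2n_3$ for some $c\in\mathbb C$. If, say, $z_3=0$, they give $m_0=n_3=0$. Then $z_1=-z_2$ and $n_1^2=-n_2^2$, and the same conclusion holds. So $C=\re(c\,n\otimes n\otimes n)$ at $x$, and $C(\xi,\cdot,\cdot)=0$ there. The condition $\psi'(0)\ne0$ is open in $x$, so this contradicts Lemma \ref{null}.

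Thus $\eta$ preserves the frame. It then preserves the $C_{jjl}$, and also $m$ by \eqref{H}. By \eqref{str} it preserves $a$, and hence each $\mu_\lambda$. The Maurer--Cartan equation now shows that the vectors $R_\lambda\mu_\lambda(\eta)$ are constant. This means that $\eta$ is induced by an element of the Lie algebra of $(\mathbb S^3)^3$.
\end{proof}

\begin{proposition}\label{neg}
Assumption $(*)$ cannot hold when $\kappa\le0$.
\end{proposition}

\begin{proof}
Assume $(*)$. We shrink $U$ whenever convenient.

\emph{Step 1: $\tau$ takes values in a circle.} Lemma \ref{extr} applies to $\eta=\xi$. So $\nabla_\xi E_j=bE_j\times\xi$, that is, $\omega_i(\xi)=-b\xi_i$. Put $v=a(\xi)$ and $b'=b+\frac12$. Then \eqref{str} gives
\begin{equation}\label{v}
c_iv_i=-b'\xi_i,\qquad C_{jk}(\xi)=-s_iv_i,\qquad C_{jj}(\xi)=0.
\end{equation}
By \eqref{mu},
\[
|\mu_\lambda(\xi)|^2=|v|^2+2+2\re(\zeta^\lambda I),\qquad I=\sum_j\bigl(2v_j\xi_je^{-\I\theta_j}+\xi_j^2S_j\bigr).
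\]
Hence $|v|$ and $I$ are constant. By Lemma \ref{null} and \eqref{v}, $v\neq0$. Moreover,
\[
H(\xi,\xi)=2\sum s_i^2v_i^2=2|v|^2-2b'^2
\]
is constant. So $n_0=N(\xi,\xi)$ is constant by \eqref{gauss}. From \eqref{v} and \eqref{trig},
\begin{align*}
b'\re(\bar\tau I)&=b'n_0-2\sum_iv_i^2c_i\re(\bar\tau e^{-\I\theta_i})\\
&=b'n_0-\tfrac12|v|^2(|\tau|^2-1)-2b'^2.
\end{align*}
This is the equation of a circle. We may thus write $\tau=\tau_0+\rho e^{\I t}$, with constants $\tau_0$ and $\rho>0$ and a real function $t$ with $dt\neq0$. The angles are functions of $t$. Only finitely many points of the circle have $\tau^3\in\mathbb R$, so we may assume that $c_1^2,c_2^2,c_3^2$ are distinct.

\emph{Step 2: the $\xi_j^2$ are functions of $t$.} By \eqref{trig},
\begin{equation}\label{two}
\sum\xi_i^2=1,\qquad\sum c_i^2\xi_i^2=\tfrac14(|\tau|^2+1)-\tfrac12n_0.
\end{equation}
It suffices to consider two cases.

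\textbf{Case 1: $c_1c_2c_3\ne0$.} Then $b'\ne0$ by \eqref{v}, and $\sum\xi_i^2/c_i^2=|v|^2/b'^2$. Together with \eqref{two}, this is a nonsingular Vandermonde system for the $\xi_i^2$.

\textbf{Case 2: $c_3\equiv0$.} If $b'\neq0$, then $\xi_3=0$. If $b'=0$, then $v_1=v_2=0$ and $v_3$ is a nonzero constant. In that case
\[
\re(Ie^{\I\theta_3})=2v_3\xi_3+\xi_3^2\cos3\theta_3,
\]
so $\xi_3$ is locally constant on the level sets of $t$. Either way, \eqref{two} then determines $\xi_1^2$ and $\xi_2^2$.

\emph{Step 3: a second ambient Killing field.} By Lemma \ref{ric} and \eqref{E},
\[
\Delta\tau=\rho e^{\I t}(\I\Delta t-|\nabla t|^2)
\]
is a function of $t$. So $|\nabla t|^2$ and $\Delta t$ are both functions of $t$. The function $t$ descends to the base of $\E$, where the same is true. Its level curves are therefore parallel curves of constant geodesic curvature. Hence they are orbits of a nonzero Killing field $\bar\eta$ of the base.

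Lift $\bar\eta$ to a Killing field $\eta$ of $\E$ which commutes with $\xi$. By Lemma \ref{extr}, $\xi$ and $\eta$ are the restrictions to $U$ of Killing fields $K$ and $K'$ of \nks.

\emph{Step 4: the contradiction.} The vector field $JG(K,K')$ is analytic and complete on the compact manifold \nks. Along $U$ it equals $\xi\times\eta$. Choose a point of $U$ over which $\bar\eta\ne0$. Let $\gamma$ be the maximal integral curve of $\xi\times\eta$ in $\E$ through that point, and let $\tilde\gamma$ be the corresponding integral curve of $JG(K,K')$. The analytic functions $|\eta|^2\circ\gamma$ and $|K'|^2\circ\tilde\gamma$ agree for small times, and hence wherever $\gamma$ is defined. So $\eta$ is bounded along $\gamma$.

On the other hand, $\gamma$ is horizontal and lies over a geodesic orthogonal to the orbits of $\bar\eta$. It covers a maximal interval of that geodesic on which $f=|\bar\eta|$ is positive. In terms of arc length,
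\[
f''=-\kappa f,\qquad g(\eta,\xi)'=\pm2bf,\qquad|\eta|^2=f^2+g(\eta,\xi)^2.
\]
As $\kappa\le0$, the function $f$ is unbounded on this interval unless $\kappa=0$ and $f$ is constant. In the latter case $b\neq0$ and the interval is $\mathbb R$, so $g(\eta,\xi)$ is unbounded. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{const}, we only have to show that $\tau$ is constant on some open set. If an open set has constant sectional curvature, this follows from \cite[Theorem 1.1]{DVW}, which lists (1)--(3), (7) and (8) as the only possibilities.

Otherwise, a small open set $U\subset M$ is isometric to a ball in some $\E$ with $\kappa\ne4b^2$. By \eqref{curl}, \eqref{norm} and Lemma \ref{ext}, the form $(\alpha_0,\alpha_1,\alpha_2)$ extends to a bounded solution on $\E$. By Lemma \ref{key}, all bounded Killing fields of $\E$ preserve $\tau$.

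If $\kappa>0$, these fields span every tangent space, so $\tau$ is constant. If $\kappa\le0$, we still have $\xi(\tau)=0$. Were $\tau$ not constant, $(*)$ would hold on a smaller open set, which Proposition \ref{neg} excludes.

The converse is clear, since (1)--(8) are locally round, Berger or flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Part (a) is Lemma \ref{key} with $Q=U=M$, and part (c) follows from Example \ref{ex}.

For (b), suppose that $\tau$ is not constant. Let $\Gamma$ be the identity component of the isometry group. By (a), $\Gamma$ is not transitive. It acts effectively on each principal orbit, and $\dim\Gamma\ge3$. So the principal orbits are round spheres or round projective planes.

Let $\nu$ be their local unit normal. The isotropy groups contain the rotations about $\nu$, so $\Ric=\rho g+\delta\,\nu\otimes\nu$, with $\rho$ and $\delta$ constant on orbits. By \cite[Theorem 1.1]{DVW}, $\delta$ does not vanish on an open set. We work on a regular set on which $\delta\ne0$.

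By Lemma \ref{ric}, the functions $g(\nu,E_j)$ are locally constant along the orbits. So are the functions $C_{jjl}=-\nu(\theta_j)\,g(\nu,E_l)$. By \eqref{gauss} and \eqref{H} the same holds for $m$, and by \eqref{str} it holds for all $\omega_i(E_l)$.

Suitable constant combinations of the $E_j$ therefore form a local orthonormal frame $Y_1,Y_2$ of an orbit with $[Y_1,Y_2]=k_1Y_1+k_2Y_2$, where $k_1$ and $k_2$ are constants. The orbit then has curvature $-k_1^2-k_2^2\le0$, a contradiction. So $\tau$ is constant, and Theorem \ref{const} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The universal cover is homogeneous \cite{Si}. It is therefore $\mathbb S^2\times\mathbb R$ or a Lie group with a left-invariant metric \cite{Se}. By \cite{Mi}, such a group has negative scalar curvature unless it is flat or isomorphic to $\mathrm{SU}(2)$. Theorem \ref{compact} covers $\mathrm{SU}(2)$, and Theorem \ref{main} covers the other two cases.
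\end{proof}

\begin{thebibliography}{99}
\bibitem{AMV} M. Anti\'c, M. Moruz, J. Van der Veken, \emph{$H$-umbilical Lagrangian submanifolds of the nearly K\"ahler \nks}, arXiv:2007.13449.
\bibitem{BMVV1} B. Bekta\c s, M. Moruz, J. Van der Veken, L. Vrancken, \emph{Lagrangian submanifolds with constant angle functions of the nearly K\"ahler \nks}, J. Geom. Phys. 127 (2018), 1--13; arXiv:1611.00958.
\bibitem{BMVV2} B. Bekta\c s, M. Moruz, J. Van der Veken, L. Vrancken, \emph{Lagrangian submanifolds of the nearly K\"ahler \nks\ from minimal surfaces in $\mathbb S^3$}, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), 655--689.
\bibitem{Br} R. L. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. 290 (1985), 259--271.
\bibitem{But} J.-B. Butruille, \emph{Homogeneous nearly K\"ahler manifolds}, in: Handbook of pseudo-Riemannian geometry and supersymmetry, Eur. Math. Soc., 2010, 399--423.
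\bibitem{Car} \'E. Cartan, \emph{Le\c cons sur la g\'eom\'etrie des espaces de Riemann}, 2nd ed., Gauthier-Villars, 1946.
\bibitem{Dan} B. Daniel, \emph{Isometric immersions into 3-dimensional homogeneous manifolds}, Comment. Math. Helv. 82 (2007), 87--131.
\bibitem{DVW} B. Dioos, L. Vrancken, X. Wang, \emph{Lagrangian submanifolds in the homogeneous nearly K\"ahler \nks}, Ann. Global Anal. Geom. 53 (2018), 39--66; numbering as in arXiv:1604.05060.
\bibitem{Ejiri} N. Ejiri, \emph{Totally real submanifolds in a 6-sphere}, Proc. Amer. Math. Soc. 83 (1981), 759--763.
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{HZ} Z. Hu, Y. Zhang, \emph{On isotropic Lagrangian submanifolds in the homogeneous nearly K\"ahler \nks}, arXiv:1607.04061.
\bibitem{K} K. Kawai, \emph{Deformations of homogeneous associative submanifolds in nearly parallel $G_2$-manifolds}, arXiv:1407.8046.
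\bibitem{LS} H. V. L\^e, L. Schwachh\"ofer, \emph{Lagrangian submanifolds in strict nearly K\"ahler 6-manifolds}, Osaka J. Math. 56 (2019), 601--629.
\bibitem{LV} M. Liefsoens, J. Van der Veken, \emph{Curvature and Lagrangian submanifolds of the homogeneous nearly K\"ahler $\mathbb CP^3$}, arXiv:2601.18504.
\bibitem{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.
\bibitem{MS} A. Moroianu, U. Semmelmann, \emph{Generalized Killing spinors and Lagrangian graphs}, Differential Geom. Appl. 37 (2014), 141--151.
\bibitem{SS} L. Sch\"afer, K. Smoczyk, \emph{Decomposition and minimality of Lagrangian submanifolds in nearly K\"ahler manifolds}, Ann. Global Anal. Geom. 37 (2010), 221--240.
\bibitem{Se} K. Sekigawa, \emph{On some 3-dimensional curvature homogeneous spaces}, Tensor (N.S.) 31 (1977), 87--97.
\bibitem{Si} I. M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. 13 (1960), 685--697.
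\bibitem{V} L. Vrancken, \emph{Killing vector fields and Lagrangian submanifolds of the nearly Kaehler $S^6$}, J. Math. Pures Appl. 77 (1998), 631--645.
\bibitem{W} N. R. Wallach, \emph{Extension of locally defined minimal immersions into spheres}, Arch. Math. 21 (1970), 210--213.
\bibitem{ZDHVW} Y. Zhang, B. Dioos, Z. Hu, L. Vrancken, X. Wang, \emph{Lagrangian submanifolds in the 6-dimensional nearly K\"ahler manifolds with parallel second fundamental form}, J. Geom. Phys. 108 (2016), 21--37.
\end{thebibliography}

\end{document}
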